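\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Information-Robust Optimal Auctions:\\ A Proof by Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bidders compete for one good. Their signals are independent draws from a common distribution on $[0,1]$, of which the seller knows only the mean. \citet{zhang2022} showed that a second-price auction with a random reserve has the best revenue guarantee among all participation-securing mechanisms. I give a simpler, self-contained proof. If one bidder is replaced by an equal-revenue bidder, the guarantee can be read off from two posted-price calculations. The fact that a square is non-negative then carries it back to the original auction. The proof uses no Lagrange multiplier, solves no differential equation, and performs no minimization.
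\end{abstract}

\section{Introduction}
The optimal auction of \citet{myerson1981} is tailored to the distribution of bidders' values. A seller who does not know this distribution may instead rank mechanisms by the revenue they guarantee.

\citet{zhang2022} solves this problem for two bidders with independent and identically distributed signals of known mean. His solution consists of a second-price auction with a random reserve, an equal-revenue signal distribution $\bar G$, and truthful bidding. The substantial part of the theorem is that the auction earns at least as much under every distribution $G$ with the given mean as it does under $\bar G$. He proves this by forming a Lagrangian and minimizing its integrand at each point, using a differential equation satisfied by the reserve distribution.

This paper proves the same theorem (Theorem~\ref{t1}) by looking at an auction that Nature is not allowed to choose: a \textit{mixed auction}, with one bidder drawn from $G$ and the other from $\bar G$. The argument has two steps.

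First, the mixed auction is easy to analyze. Each bidder faces a posted price, namely the larger of the reserve and the opposing bid. The price facing the $G$-bidder is log-uniform, so her expected payment is linear in her signal. The expected payment of the $\bar G$-bidder does not depend on her price, by the equal-revenue property. These statements hold on the support of $\bar G$, and signals below it only help the seller. Hence the mixed auction earns at least the claimed guarantee.

Second, separating the two kinds of bidders cannot hurt the seller. An auction between two $G$-bidders and an auction between two $\bar G$-bidders together earn at least as much as two mixed auctions, because the difference is the integral of a square against a positive weight. The auction between two $\bar G$-bidders earns exactly the guarantee, so the auction between two $G$-bidders earns at least the guarantee.

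After a review of earlier work, Section~\ref{s2} sets out the model and Section~\ref{s3} contains the whole proof. Section~\ref{s4} compares it with the earlier method and records a by-product. Section~\ref{s5} concludes.

\subsection{Related Work}
The theorem and the objects in it are due to \citet{zhang2022}. In concurrent work, \citet{bachrach2022} obtain the same saddle point among dominant-strategy mechanisms, with a reserve that differs only below the support of $\bar G$. They find it by discretizing the game and passing to differential equations, and then verify it. They also observe that revenue is quadratic in the value distribution, and that the reserve distribution is the ratio of a log-uniform distribution function to an equal-revenue one. I use both observations. The mixed auction turns the second into a proof, by interpreting the log-uniform distribution as that of the price a bidder faces.

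\citet{bachrach2026} revise and supersede these two manuscripts and a note by Chen and Yang. Their first theorem allows any number of bidders and assumes that the seller knows the expected highest value. Its lower bound is again proved with a multiplier, a differential equation and pointwise minimization.

The remaining ingredients are familiar. That a log-uniform price makes a buyer's payment linear in her value underlies robust pricing with one buyer; see \citet{kos2015}, \citet{carrasco2018} and \citet{du2018}. The equal-revenue distribution is the seller's worst case in \citet{roesler2017} for one buyer and in \citet{chen2020} for two. My second step is the tangent inequality for a convex quadratic form, as used for energy distances \citep{szekely2013}. It is similar in spirit to the finding of \citet{cantillon2008} that asymmetry lowers auction revenue, although her symmetric benchmark is different. The upper bound is the envelope argument of \citet{myerson1981}, written as one exact derivative. None of these results is assumed below.

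\section{Model}\label{s2}
The model is that of \citet{zhang2022}.

\subsection{Information}
A seller with zero cost offers one good to bidders $i\in\{1,2\}$. Their prior valuations are independent, and each equals $1$ with probability $\mu\in(0,1)$ and $0$ otherwise. Bidder $i$ observes a signal $s_i$, normalized to be her posterior expected valuation. The signals are independent with a common distribution function $G$, which the bidders know and the seller does not. A signal distribution is \textit{possible} if it is supported in $[0,1]$ and has mean $\mu$.

\subsection{Mechanism}
A mechanism $\mathcal M$ specifies measurable message sets $M_i$, allocation rules $q_i:M_1\times M_2\to[0,1]$ with $q_1+q_2\le1$, and payment rules $t_i:M_1\times M_2\to\mathbb R$. At the message profile $m$, bidder $i$ has utility $s_iq_i(m)-t_i(m)$. Every mechanism must satisfy \textit{participation security}: each bidder has a message that gives her non-negative utility whatever her signal and the opposing message.

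\subsection{Equilibrium}
A strategy maps signals to distributions over messages. In an equilibrium, every type $s_i\in[0,1]$ best responds to the opposing strategy. A possibly random message is \textit{dominated} for a type if another one does at least as well against every opposing message and strictly better against some. A strategy is \textit{undominated} if no type uses a dominated message.\footnote{Defining dominance ex ante would allow changes on a null set of types, which do not affect revenue.}

Let $\Sigma(\mathcal M,G)$ be the set of equilibria in undominated strategies. Let $R(\mathcal M,G,\sigma)$ be the sum of the two expected payments under the strategy profile $\sigma$. As usual, these expectations are taken to be well defined.

\subsection{Solution concept}
Consider a mechanism $\mathcal M$, a possible signal distribution $G$ and a strategy profile $\sigma$. They form a \textit{maxmin solution} with \textit{revenue guarantee} $R=R(\mathcal M,G,\sigma)$ if the following hold.\footnote{The inequality in C1 is reversed by a misprint in \citet{zhang2022}. The direction here is the one described in his introduction and proved in his Proposition~1.}
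\begin{itemize}
\item[C1.] $R(\mathcal M,G',\sigma')\ge R$ for every possible $G'$ and every $\sigma'\in\Sigma(\mathcal M,G')$.
\item[C2.] $R(\mathcal M',G,\sigma')\le R$ for every mechanism $\mathcal M'$ and every $\sigma'\in\Sigma(\mathcal M',G)$.
\item[C3.] $\sigma\in\Sigma(\mathcal M,G)$.
\end{itemize}

\section{Main Result}\label{s3}
Sections~\ref{s31}--\ref{s33} describe the solution, Section~\ref{s34} states the theorem, and Section~\ref{s35} proves it.

The function $a(1-\ln a)$ increases continuously from $0$ to $1$ on $(0,1)$, so it equals $\mu$ at exactly one point $a$. Put $c=(1-a)/\ln(1/a)$ and $\bar R=2a-a^2$. Since $\mu-a=a\ln(1/a)$,
\begin{equation}\label{eR}
\bar R=a+c(\mu-a).
\end{equation}

\subsection{Mechanism $\bar{\mathcal M}$}\label{s31}
Bids lie in $[0,1]$. Independently of the bids, the seller draws a reserve $r$ with distribution function
\[
\bar H(x)=c\,x\,\frac{\ln x-\ln a}{x-a},\qquad\text{extended continuously by }\bar H(0)=0,\ \ \bar H(a)=c.
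\]
The highest bidder wins if her bid is at least $r$, and pays the larger of $r$ and the opposing bid. Ties are split evenly. The rules $q_i$ and $t_i$ are the averages over $r$. Thus a bid $x$ facing a lower bid $y$ wins with probability $\bar H(x)$ and pays $x\bar H(x)-\int_y^x\bar H$ in expectation, as in \citet{zhang2022}. A bid of $0$ pays nothing, so participation is secure.

\begin{lemma}\label{l1}
$\bar H$ is a strictly increasing distribution function on $[0,1]$ with density $\bar H'$, and $\bar H(x)-x\bar H'(x)>0$ for $x\in(0,1]$.
\end{lemma}
\begin{proof}
$\bar H$ is continuous with $\bar H(0)=0$ and $\bar H(1)=1$. For $x>0$,
\[
\bar H(x)=c\int_0^1\frac{x}{ux+(1-u)a}\,du .
\]
So $\bar H$ is smooth on $(0,1]$. For each $u\in(0,1)$ the integrand has positive derivative in $x$, and the integrand divided by $x$ has negative derivative. Hence $\bar H'>0$ and $\bar H-x\bar H'=-x^2(\bar H/x)'>0$.
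\end{proof}

\subsection{Signal distribution $\bar G$}\label{s32}
Let $\bar G(x)=0$ for $x<a$, $\bar G(x)=1-a/x$ for $a\le x<1$, and $\bar G(1)=1$. It has density $a/x^2$ on $(a,1)$ and an atom of size $a$ at $1$. Its mean is $a\ln(1/a)+a=\mu$, so it is possible. Directly from the definitions, if $Y\sim\bar G$ then
\begin{align}
p\Pr(Y\ge p)&=\min\{p,a\}&&\text{for }0\le p\le1,\label{eER}\\
\bar H(p)\bar G(p)&=c\ln(p/a)&&\text{for }a\le p<1.\label{eLU}
\end{align}

\subsection{Strategy profile $\bar\sigma$}\label{s33}
Under $\bar\sigma$, each bidder bids her signal.

\begin{lemma}\label{l2}
$\Sigma(\bar{\mathcal M},G)=\{\bar\sigma\}$ for every $G$.
\end{lemma}
\begin{proof}
Given the reserve and the opposing bid, a bidder cannot affect her price. Bidding her signal $s$ wins when the price is below $s$ and loses when it is above, so this bid is always optimal. Hence $\bar\sigma$ is an equilibrium in undominated strategies. Against an opposing bid of $0$, a bid $b$ yields $\int_0^b(s-r)\,d\bar H(r)$. By Lemma~\ref{l1}, only $b=s$ maximizes this. So every other bid, random or not, is dominated.
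\end{proof}

\subsection{Formal statement: Theorem~\ref{t1}}\label{s34}
\begin{theorem}[\citealp{zhang2022}]\label{t1}
For every $\mu\in(0,1)$, the triple $(\bar{\mathcal M},\bar G,\bar\sigma)$ is a maxmin solution, and its revenue guarantee is $\bar R=2a-a^2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t1}}\label{s35}
\subsubsection{Lower Bound on Revenue for $\bar{\mathcal M}$}
\begin{proposition}\label{p1}
$R(\bar{\mathcal M},G,\bar\sigma)\ge\bar R$ for every possible $G$, with equality for $G=\bar G$.
\end{proposition}
\begin{proof}
Let $B(G_1,G_2)$ be the expected revenue of $\bar{\mathcal M}$ when the two bids are drawn independently from $G_1$ and $G_2$. Then $R(\bar{\mathcal M},G,\bar\sigma)=B(G,G)$.

\medskip\noindent\textit{Step 1: The mixed auction.}
Let bidder 1 bid $x$ and bidder 2 bid $Y\sim\bar G$. Revenue does not depend on who wins a tie, so give ties to bidder 2.

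Bidder 1 faces the price $\max\{r,Y\}$, and almost surely buys exactly when it is below $x$. This price has distribution function $\bar H\bar G$. By \eqref{eLU}, it has no mass on $[0,a]$ and density $c/p$ on $(a,1)$. Her expected payment is therefore $\int_a^xp\,(c/p)\,dp=c(x-a)$ if $x\ge a$, and $0$ if $x<a$.

Bidder 2 faces the price $\max\{r,x\}$. By \eqref{eER}, her expected payment given $r$ is $\min\{\max\{r,x\},a\}$. If $x\ge a$, this equals $a$. If $x<a$, it falls short of $a$ by at most $a-x$, and only when $r<a$, which has probability $\bar H(a)=c$.

In both cases expected revenue is at least $a+c(x-a)$, with equality if $x\ge a$. Averaging over $x$ and using \eqref{eR} gives
\begin{equation}\label{eMix}
B(G,\bar G)\ge\bar R\qquad\text{and}\qquad B(\bar G,\bar G)=\bar R .
\end{equation}

\medskip\noindent\textit{Step 2: Separating the bidders.}
With reserve $r$ and bids $x,y$, revenue is
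\[
r\,\mathbf 1\{\max\{x,y\}\ge r\}+(\min\{x,y\}-r)^+ .
\]
Take expectations over the bids, and then over $r$, which has a density. By Fubini's theorem,
\[
B(G_1,G_2)=\int_0^1\Big[x\bar H'(x)\,(1-G_1G_2)+\bar H(x)\,(1-G_1)(1-G_2)\Big]dx ,
\]
where $G_1$ and $G_2$ are evaluated at $x$. In the following combination, the constant and linear terms cancel:
\begin{equation}\label{eSq}
B(G,G)+B(\bar G,\bar G)-2B(G,\bar G)=\int_0^1(\bar H-x\bar H')\,(G-\bar G)^2\,dx .
\end{equation}
The right side is non-negative by Lemma~\ref{l1}. Together with \eqref{eMix}, this gives $B(G,G)\ge2\bar R-\bar R=\bar R$.
\end{proof}

\subsubsection{Upper Bound on Revenue for $\bar G$}
\begin{proposition}\label{p2}
$R(\mathcal M,\bar G,\sigma)\le\bar R$ for every mechanism $\mathcal M$ and every equilibrium $\sigma$ of $\mathcal M$ under $\bar G$.
\end{proposition}
\begin{proof}
Fix a bidder $i$. Let $Q(s)$ and $T(s)$ be her winning probability and expected payment at signal $s$, and let $U(s)=sQ(s)-T(s)$. Participation security gives $U(a)\ge0$. Signals are independent, so type $s'$ can obtain $(Q(s),T(s))$ by imitating type $s$. Hence
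\[
U(s')-U(s)\ge(s'-s)Q(s)\qquad\text{for all }s,s'.
\]
It follows that $U$ is Lipschitz and $U'=Q$ almost everywhere. Thus $T(s)/s^2=(U(s)/s)'$ almost everywhere on $[a,1]$, and her ex ante payment is
\[
aT(1)+\int_a^1T(s)\frac{a}{s^2}\,ds=aT(1)+aU(1)-U(a)\le aQ(1).
\]
The last quantity is the probability that $s_i=1$ and bidder $i$ gets the good. For $i=1,2$ these events are disjoint, and each requires some signal to equal $1$. So revenue is at most $1-(1-a)^2=\bar R$.
\end{proof}

Proposition~\ref{p1} gives $R(\bar{\mathcal M},\bar G,\bar\sigma)=\bar R$ and, with Lemma~\ref{l2}, condition C1. Proposition~\ref{p2} gives C2, and Lemma~\ref{l2} gives C3. This proves Theorem~\ref{t1}.\qed

\section{Discussion and Extension}\label{s4}
\subsection{Comparison with pointwise minimization}
The method of \citet{zhang2022}, also used by \citet{bachrach2026}, starts from an integral formula for revenue. It then requires four further things: a multiplier, the differential equation linking that multiplier to the reserve, a global minimization of the integrand on each side of $a$, and a separate determination of the minimum value.

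The mixed auction replaces all four. The multiplier is $2c$, but it never has to be introduced, because $c$ is simply the slope of a bidder's payment. The differential equation is not needed, because \eqref{eLU} is the definition of $\bar H$ with the denominator cleared. The value $\bar R$ is the sum of the two bidders' payments.

The derivative $\bar H'$ is never computed. Step~2 needs only that $\bar H(x)/x$ decreases, which can be seen from the integral in Lemma~\ref{l1}. In the upper bound, the exact derivative $(U/s)'$ takes the place of Zhang's quantile parameterization and iterated integrals. It also handles the atom at $1$ without an appeal to virtual values.

\subsection{Uniqueness of the worst case}
Keeping the right side of \eqref{eSq} shows how much the seller gains when Nature departs from $\bar G$.

\begin{corollary}
For every possible $G$,
\[
R(\bar{\mathcal M},G,\bar\sigma)\ge\bar R+\int_0^1(\bar H-x\bar H')\,(G-\bar G)^2\,dx .
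\]
In particular, $\bar G$ is the only possible distribution under which $\bar{\mathcal M}$ earns just $\bar R$.
\end{corollary}
\begin{proof}
Combine \eqref{eMix} and \eqref{eSq}. The weight is positive by Lemma~\ref{l1}, and distribution functions that agree almost everywhere are equal.
\end{proof}

The uniqueness is also implicit in Zhang's pointwise argument.

\section{Concluding Remarks}\label{s5}
The two steps of the proof use different features of the reserve. Against an equal-revenue opponent it produces a log-uniform price, which is why only the mean matters in the mixed auction. The monotonicity of $\bar H(x)/x$ makes revenue convex in the signal distribution, which transfers the bound to identically distributed bidders. The second step relies on revenue being quadratic in $G$, and I make no claim here about three or more bidders.

\end{document}
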